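\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\cotn}{\mathbin{\square}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gldim}{\operatorname{gl.dim}}

\begin{document}
\title{Cyclic Homology of Hopf--Galois Extensions and a Connes--Thom Isomorphism for Crossed Product Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a complex of cyclic modules $E\natural R$ to an arbitrary algebra map $R\to E$ and show that it computes the cyclic homology of $E$. The resulting spectral sequence contains that of Akbarpour and Khalkhali for $A\rtimes\cH$. For every flat $\cH$-Galois extension $A\subset E$, cleft or not, it reads $HC_p(\cH,HH_q(A,E))\Rightarrow HC_{p+q}(E)$. In characteristic zero we prove that $HP_\bullet(A\rtimes\cH)\cong HP_\bullet(A\rtimes\cH_0)$ for all $A$, whenever $\cH$ is filtered, $\gr\cH$ has finite global dimension as an algebra and $\cH$ has finite global dimension as a coalgebra. Neither condition can be dropped. We deduce that $HP_\bullet(A\rtimes U_q(\g))\cong HP_\bullet(A\rtimes\mathbb{Z}^r)$, and we determine exactly which cocommutative Hopf algebras admit such a reduction to a group.
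\end{abstract}
\textbf{Keywords.} Cyclic homology, Hopf algebras, Hopf--Galois extensions.

\section{Introduction.}

Let a Hopf algebra $\cH$ act on an algebra $A$. One would like to describe the cyclic homology of $A\rtimes\cH$ in terms of $A$ and the action. For group algebras the basic tool is a spectral sequence of Feigin and Tsygan~\cite{FT}, which Getzler and Jones~\cite{GJ} derived from a cylindrical module. For Hopf algebras with invertible antipode, Akbarpour and Khalkhali~\cite{AK} obtained the spectral sequence
\begin{equation}\label{eq:AK}
\sE^2_{pq}=HC_p\bigl(H_q(\cH,\sC_\bullet(A^\natural_\cH))\bigr)\Longrightarrow HC_{p+q}(A\rtimes\cH).
\end{equation}
Later work allowed a cocycle~\cite{KR,CGG}, an arbitrary antipode~\cite{CGG}, an invertible twisting map~\cite{ZH}, and Brzezi\'nski's crossed products~\cite{CGGV}. In all these results the algebra is the tensor product of a subalgebra with a $k$-module. For a general Hopf--Galois extension $A\subset E$, \c{S}tefan~\cite{St} has a spectral sequence for Hochschild homology. Jara and \c{S}tefan~\cite{JS} computed the cyclic homology of $E$ relative to $A$, which is the absolute one when $A$ is separable.

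We improve on (\ref{eq:AK}) in two ways. The first is to remove the hypotheses: Theorem~\ref{th:ss} gives a spectral sequence for every algebra map $R\to E$ over any commutative ring. For $\cH\to A\rtimes\cH$ it is (\ref{eq:AK}). For a flat $\cH$-Galois extension $A\subset E$ over a field it is
\[
\sE^2_{pq}=HC_p(\cH,HH_q(A,E))\Longrightarrow HC_{p+q}(E).
\]
For crossed products with a cocycle, a spectral sequence of this kind is in~\cite{CGG}.

The second is to replace the approximation by an isomorphism. Let $k$ be a field of characteristic zero and let $\cH_0\subset\cH_1\subset\cdots$ be a Hopf filtration of $\cH$. Suppose that $\gr\cH$ has global dimension $d$ and that all $\cH$-comodules have injective dimension at most $c$. We show that the $N$-th power of the periodicity operator vanishes on $HC_\bullet(A\rtimes\cH,A\rtimes\cH_0)$ when $2N\ge c+d$. Consequently
\begin{equation}\label{eq:CT}
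HP_\bullet(A\rtimes\cH_0)\cong HP_\bullet(A\rtimes\cH)\qquad\text{for every $\cH$-module algebra $A$.}
\end{equation}
The same holds for Galois extensions, and the exponent is optimal for $c=d$. The closest earlier result is Block's theorem on filtered algebras~\cite{Bl}, which gives (\ref{eq:CT}) when $\gr(A\rtimes\cH)$ has bounded Hochschild homology. This is a strong restriction on $A$, and we impose none. For a single locally nilpotent derivation, (\ref{eq:CT}) is the last application in~\cite{AK} and goes back to Masuda~\cite{Ma}. For $A=k$ and enveloping algebras see Kassel~\cite{Kas}. Analogues for smooth crossed products by Lie groups are in~\cite{ENN,Ni,Ga}.

Section 2 fixes the notation. In Section 3 we construct $E\natural R$ and its spectral sequence, and in Section 4 we identify the $\sE^2$-term for crossed products and Galois extensions. In Section 5 we prove (\ref{eq:CT}), as a case of a theorem on filtered comodule algebras. Section 6 treats connected Hopf algebras and $U_q(\g)$, including odd roots of unity. There we also show that (\ref{eq:CT}) holds for the pair $k\Gamma\subset U(\g)\rtimes k\Gamma$ if and only if $\dim\g<\infty$, whatever the group $\Gamma$.

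In view of Block's theorem one would hope for (\ref{eq:CT}) under the sole assumption $d<\infty$. We show that this is false, already for the free algebra on two primitive generators. We do not obtain a necessary and sufficient condition for general filtered Hopf algebras.

Several ideas are borrowed. The complex $E\natural R$ is an explicit form of the trace property of Hochschild homology, in the spirit of Kaledin~\cite{Kal}. Lemma~\ref{lem:cart} is modelled on~\cite{JS}. Lemma~\ref{lem:weight} is Goodwillie's argument for graded algebras~\cite{Go}, and combining it with a bound on Hochschild homology is Block's idea. The step that allows arbitrary $A$ is the truncation in Lemma~\ref{lem:trunc}.

\section{Preliminaries on cyclic modules and Hopf algebras}

Let $k$ be a commutative ring. Algebras are unital $k$-algebras. The operators of a cyclic module are denoted by $\partial_i,\sigma_i,\tau$, so that $\partial_0\tau=\partial_p$ in degree $p$. The cyclic module of an algebra $E$ is $\sC_\bullet(E)$. Our reference is~\cite{Lo}.

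A complex of cyclic modules $X=(X_{p,q})$ has cyclic degree $p$ and a differential $\delta:X_{p,q}\to X_{p,q-1}$ commuting with the cyclic structure. We write $X_p$ for the complex $X_{p,\bullet}$, and $H_q(X)$ for the cyclic module $p\mapsto H_q(X_p)$. On $X_p$ put
\[
\lambda=(-1)^p\tau,\qquad b=\sum_{i=0}^p(-1)^i\partial_i,\qquad B=(1-\lambda)\,\tau\sigma_p\sum_{i=0}^p\lambda^i .
\]
If $X$ is bounded below in $q$, its total module is a mixed complex with operators $b+(-1)^p\delta$ and $B$. This defines $HH_\bullet(X)$, $HC_\bullet(X)$, $HC^-_\bullet(X)$, $HP_\bullet(X)$ and the periodicity operator $\bu:HC_{m+2}(X)\to HC_m(X)$. We use three standard facts.
\begin{enumerate}
\item A morphism that is bijective on $HH_\bullet$ is bijective on the other three theories.
\item There is a convergent spectral sequence $HC_p(H_q(X))\Rightarrow HC_{p+q}(X)$, and similarly for $HH_\bullet$.
\item If a power of $\bu$ vanishes on $HC_\bullet(X)$, then the periodic cyclic homology and cohomology of $X$ vanish.
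\end{enumerate}
For a subalgebra $E'\subset E$ we put $HC_\bullet(E,E')=HC_\bullet(\sC_\bullet(E)/\sC_\bullet(E'))$.

Let $\cH$ be a Hopf algebra with counit $\epsilon$ and antipode $S$, not assumed invertible. We write $h^{(0)}\ot h^{(1)}$ for the coproduct, $m^{(0)}\ot m^{(1)}$ for right coactions, and $x^{(-1)}\ot x^{(0)}$ for left coactions. For a left $\cH$-module algebra $A$, the product of $A\rtimes\cH$ is $(a\ot g)(a'\ot h)=a(g^{(0)}\cdot a')\ot g^{(1)}h$.

For the rest of this section $k$ is a field. A right comodule algebra $E$ with coinvariants $A$ is an $\cH$-Galois extension if the map
\[
E\ot_AE\to E\ot\cH,\qquad e\ot e'\mapsto ee'^{(0)}\ot e'^{(1)},
\]
is bijective. We call it \emph{flat} if $E$ is flat as a left or as a right $A$-module, and \emph{admissible} if moreover $E$ is an injective comodule. Crossed products are admissible. So are faithfully flat Galois extensions when $S$ is invertible~\cite{Sch}.

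A modular crossed module~\cite{JS} is a left module and right comodule $M$ such that $m^{(1)}m^{(0)}=m$ and the coaction of $hm$ is $h^{(1)}m^{(0)}\ot h^{(2)}m^{(1)}S(h^{(0)})$. Its cyclic module $\mathsf Z_p(\cH,M)=\cH^{\ot p}\ot M$ is the bar construction for $\operatorname{Tor}^\cH(k,M)$, with
\begin{multline}\label{eq:JS}
\tau(h_1,\dots,h_p,m)\\
=\bigl(m^{(1)}S(h_1^{(0)}\cdots h_p^{(0)}),\,h_1^{(1)},\dots,h_{p-1}^{(1)},\,h_p^{(1)}m^{(0)}\bigr).
\end{multline}
Its cyclic homology is denoted by $HC_\bullet(\cH,M)$.

The cotensor product is denoted by $\cotn$. An injective comodule $I$ is a summand of a cofree one, so $I\cotn-$ is exact. Let $c(\cH)$ be the injective dimension of the trivial right comodule $k$, and $d(\cH)$ the projective dimension of the trivial right module $k$. Since $M\ot\cH$ is cofree for every right comodule $M$, all right comodules have injective dimension at most $c(\cH)$. Tensoring resolutions gives $c(\cH^{\ot n})\le n\,c(\cH)$.

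\section{The Complex of Cyclic Modules $E\natural R$.}

Let $R\to E$ be any homomorphism of algebras over a commutative ring $k$. Let $T=\bigoplus_{q\ge0}R^{\ot q}$ be the graded module spanned by words $\beta=[r_1|\cdots|r_q]$. It has the deconcatenation coproduct $\beta\mapsto\beta'\ot\beta''$, whose counit $\epsilon$ is the projection on the empty word. The bar construction $K=E\ot T\ot E$ is a complex of $E$-bimodules, with
\begin{align*}
\delta(e[r_1|\cdots|r_q]e')={}&er_1[r_2|\cdots|r_q]e'+\sum_{i=1}^{q-1}(-1)^ie[\cdots|r_ir_{i+1}|\cdots]e'\\
&+(-1)^qe[r_1|\cdots|r_{q-1}]r_qe'.
\end{align*}
Define bimodule maps $\epsilon_K:K\to E$ and $\Delta_K:K\to K\ot_EK$ by
\[
\epsilon_K(e\beta e')=\epsilon(\beta)ee',\qquad\Delta_K(e\beta e')=e\beta'1\ot_E1\beta''e'.
\]
They commute with $\delta$. For $\Delta_K$ this is because the two terms in which $r_i$ is moved to the middle have opposite signs. So $K$ is a coassociative and counital coalgebra in complexes of $E$-bimodules. Put
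\[
(E\natural R)_p=K^{\ot_E(p+1)}\ot_{E^e}E=(E\ot T)^{\ot(p+1)} .
\]
On $x=(e_0,\beta_0,\dots,e_p,\beta_p)$ we define
\begin{align*}
\partial_ix&=\epsilon(\beta_i)\,(e_0,\beta_0,\dots,e_ie_{i+1},\beta_{i+1},\dots,e_p,\beta_p),&&0\le i<p,\\
\partial_px&=\epsilon(\beta_p)\,(e_pe_0,\beta_0,\dots,e_{p-1},\beta_{p-1}),\\
\sigma_ix&=(e_0,\beta_0,\dots,e_i,\beta_i',1,\beta_i'',\dots,e_p,\beta_p),&&0\le i\le p,\\
\tau x&=(-1)^{|\beta_p|(|\beta_0|+\dots+|\beta_{p-1}|)}(e_p,\beta_p,e_0,\beta_0,\dots,e_{p-1},\beta_{p-1}).
\end{align*}

\begin{theorem}\label{th:qis}
$E\natural R$ is a complex of cyclic modules whose part of degree $q=0$ is $\sC_\bullet(E)$. The inclusion $\sC_\bullet(E)\to E\natural R$ is bijective on Hochschild, cyclic, negative cyclic and periodic cyclic homology.
\end{theorem}
\begin{proof}
The operators $\partial_i$ and $\sigma_i$ apply $\epsilon_K$ and $\Delta_K$ to the $i$-th copy of $K$, and $\tau$ permutes the copies cyclically. So they are chain maps, and the cyclic identities are the coalgebra axioms of $K$. When all words are empty we get the operators of $\sC_\bullet(E)$.

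Put $L_p=K^{\ot_E(p+1)}$ for $p\ge-1$, with faces given by $\epsilon_K$. The element $1[\,]1$ is a cycle of degree zero and $\epsilon_K(1[\,]1)=1$. Hence $s(x)=1[\,]1\ot_Ex$ is a $k$-linear chain map $L_p\to L_{p+1}$ with $\partial_0s=id$ and $\partial_{i+1}s=s\partial_i$. It follows that the total complex of $(L_p)_{p\ge0}$ is a $k$-split resolution of $E$ by bimodules of the form $E\ot V\ot E$. Its part with $q=0$ is the bar resolution, which has the same properties. By the comparison theorem for relatively projective resolutions, the inclusion of this part is a homotopy equivalence of complexes of bimodules. Applying $-\ot_{E^e}E$ gives the assertion for $HH_\bullet$, and the others follow.
\end{proof}

For $R$-bimodules $N_0,\dots,N_p$ we form in the same way the complex
\[
X(N_0,\dots,N_p)=N_0\ot T\ot\cdots\ot N_p\ot T.
\]
For $p=0$ it is the Hochschild complex of $R$ with coefficients in $N_0$. Applying $\epsilon$ to all words but the last gives a chain map
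\begin{equation}\label{eq:collapse}
X(N_0,\dots,N_p)\to X(N_0\ot_R\cdots\ot_RN_p).
\end{equation}

\begin{lem}\label{lem:collapse}
The map (\ref{eq:collapse}) is a quasi-isomorphism if each $N_i$ is of the form $V_i\ot R$ as a right module. The same holds if $k$ is a field and the $N_i$ are all left flat or all right flat.
\end{lem}
\begin{proof}
Filter both sides by the length $q$ of the last word. The graded map is the augmentation $N_0\ot T\ot\cdots\ot T\ot N_p\to N_0\ot_R\cdots\ot_RN_p$ of the iterated bar construction, tensored with $R^{\ot q}$. In the first case the augmentation is a $k$-linear homotopy equivalence, by the usual contraction applied to one copy of $T$ at a time from the left. In the second case it is a quasi-isomorphism of complexes of vector spaces, since the higher Tor groups vanish.
\end{proof}

Theorem~\ref{th:qis} and Lemma~\ref{lem:collapse} give the following result.

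\begin{theorem}\label{th:ss}
For every algebra map $R\to E$ there is a natural first quadrant spectral sequence
\[
\sE^2_{pq}=HC_p(H_q(E\natural R))\Longrightarrow HC_{p+q}(E),
\]
and likewise for Hochschild homology. If $E\cong V\ot R$ as a right $R$-module, or if $k$ is a field and $E$ is flat over $R$ on one side, then
\[
H_q(E\natural R)_p\cong HH_q(R,E^{\ot_R(p+1)}).
\]
\end{theorem}

\section{Relation of $E\natural R$ with Crossed Products and Galois Extensions.}

We first check that Theorem~\ref{th:ss} contains (\ref{eq:AK}). Let $\cH$ be a bialgebra over a commutative ring, and $A$ an $\cH$-module algebra. Make $A^\natural_p=\cH\ot A^{\ot(p+1)}$ into an $\cH$-bimodule by
\[
h(g\mid a_0,\dots,a_p)h'=(h^{(p+1)}gh'\mid h^{(0)}\cdot a_0,\dots,h^{(p)}\cdot a_p).
\]

\begin{theorem}
There is a spectral sequence $HC_p(HH_q(\cH,A^\natural_\bullet))\Rightarrow HC_{p+q}(A\rtimes\cH)$. If $\cH$ is a Hopf algebra, then $HH_q(\cH,A^\natural_p)=H_q(\cH,A^\natural_p)$ for the action $h\cdot x=h^{(1)}xS(h^{(0)})$. The cyclic structure is then induced by multiplying neighbouring $a_i$, by inserting $1$, and by
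\begin{equation}\label{eq:rot}
\tau^{-1}(g\mid a_0,\dots,a_p)=(g^{(1)}\mid a_1,\dots,a_p,g^{(0)}\cdot a_0).
\end{equation}
For invertible $S$ this is the $\sE^2$-term of (\ref{eq:AK}).
\end{theorem}
\begin{proof}
Take $R=\cH$ and $E=A\ot\cH$ in Theorem~\ref{th:ss}, and note that $E^{\ot_\cH(p+1)}=A_p^\natural$. Now let $\cH$ be a Hopf algebra. The map
\[
x[h_1|\cdots|h_q]\mapsto(h_1^{(1)},\dots,h_q^{(1)},xh_1^{(0)}\cdots h_q^{(0)})
\]
identifies the Hochschild complex with the standard complex for $H_\bullet(\cH,A_p^\natural)$, as in~\cite{AK}. The map (\ref{eq:collapse}) is compatible with the $\sigma_i$ and with $\partial_i$ for $i<p$. So only $\tau$ has to be identified.

Replace the copies of $A$ by arbitrary modules $M_0,\dots,M_p$ and put $N_i=M_i\ot\cH$. Formula (\ref{eq:rot}) is linear for the action above. Thus it and the rotation of factors give two maps
\[
H_qX(N_0,\dots,N_p)\to H_qX(N_1,\dots,N_p,N_0).
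\]
Both are natural in $M_0$ and commute with the connecting maps of $k$-split exact sequences. They agree for $q=0$, because $(m_p\ot g)\ot_\cH(m_0\ot1)=(m_p\ot1)\ot_\cH(g^{(0)}m_0\ot g^{(1)})$. If $M_0=\cH\ot V$ is an induced module, then $N_0\ot_\cH\cdots\ot_\cH N_p$ is a bimodule of the form $\cH\ot W\ot\cH$, so source and target vanish for $q>0$. By dimension shifting the two maps agree for all $q$. Finally, for invertible $S$, (\ref{eq:rot}) is the inverse of the cyclic operator in~\cite[Proposition 5.1]{AK}.
\end{proof}

From now on $k$ is a field and $\cH$ is a Hopf algebra. The operators of $\sC_\bullet(\cH)$ are coalgebra maps. A \emph{cyclic comodule} is a cyclic module $X$ with right coactions of the coalgebras $\sC_p(\cH)=\cH^{\ot(p+1)}$ on the $X_p$, which together form a cyclic map $X\to X\ot\sC_\bullet(\cH)$. Cyclic comodules form an abelian category. We write the coaction as $x\mapsto x^{(0)}\ot x_0\ot\cdots\ot x_p$, and we put $v=\partial_0^p:X_p\to X_0$. There is a colinear map
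\[
\kappa:X_p\to X_0\cotn_\cH\cH^{\ot(p+1)},\qquad\kappa(x)=v(x^{(0)})\ot x_0\ot\cdots\ot x_p,
\]
where $\cH$ coacts diagonally on $\cH^{\ot(p+1)}$ from the left. Applying $\epsilon$ to the first copy of $\cH$ identifies the target with $\cH^{\ot p}\ot X_0$. The inverse identification is
\begin{equation}\label{eq:inv}
(h_1,\dots,h_p,m)\mapsto m^{(0)}\ot m^{(1)}S(h_1^{(0)}\cdots h_p^{(0)})\ot h_1^{(1)}\ot\cdots\ot h_p^{(1)} .
\end{equation}
In particular the target is an exact functor of $X_0$. Let $\theta:X_p\to\cH^{\ot p}\ot X_0$ be the resulting map. We call $X$ \emph{cartesian} if $\kappa$ is bijective for all $p$. We call a complex of cyclic comodules cartesian if its homology is, that is, if every $\kappa$ is a quasi-isomorphism.

\begin{lem}\label{lem:cart}
If $X$ is a cartesian cyclic comodule, then $M=X_0$ is a modular crossed module for $hm=\partial_1\theta^{-1}(h,m)$, and $\theta:X\to\mathsf Z_\bullet(\cH,M)$ is an isomorphism of cyclic modules.
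\end{lem}
\begin{proof}
$\bullet$ We have $v\sigma_i=v$ for all $i$, and $v\partial_i=v$ for $i<p$. So $\theta$ carries these operators to those of the bar construction.

$\bullet$ We have $v\tau=\partial_0^{p-1}\partial_p=\partial_1\partial_0^{p-1}$. The definition of the action, applied to $\partial_0^{p-1}x\in X_1$, gives $v\tau x=\epsilon(x_0\cdots x_{p-1})\,x_p\,v(x^{(0)})$. By coassociativity,
\[
\theta\tau x=(x_0,\dots,x_{p-1},x_p\,v(x^{(0)})).
\]
Substituting (\ref{eq:inv}) for $\kappa(x)$ yields (\ref{eq:JS}). Then $\partial_p=\partial_0\tau$ is the last face of the bar construction.

$\bullet$ The identities $\partial_1\sigma_0=id$ on $X_0$ and $\partial_1\partial_2=\partial_1\partial_1$ on $X_2$ say that $M$ is a module. The identity $\partial_1\tau=\partial_0$ at $(1,m)$ gives $m^{(1)}m^{(0)}=m$. Lastly, the coaction of $\partial_1x$ for $x\in X_1$ is $\partial_1x^{(0)}\ot x_1x_0$. For $x=\theta^{-1}(h,m)$ this equals $h^{(1)}m^{(0)}\ot h^{(2)}m^{(1)}S(h^{(0)})$, by (\ref{eq:inv}).
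\end{proof}

\begin{theorem}\label{th:galois}
Let $A\subset E$ be a flat $\cH$-Galois extension. Then $E\natural A$ is a cartesian complex of cyclic comodules, each $HH_q(A,E)$ is a modular crossed module, and there is a spectral sequence
\[
\sE^2_{pq}=HC_p(\cH,HH_q(A,E))\Longrightarrow HC_{p+q}(E).
\]
\end{theorem}
\begin{proof}
The coactions on $e_0,\dots,e_p$ make $E\natural A$ a complex of cyclic comodules, because $E$ is a comodule algebra and $A$ is coinvariant. The map $\theta$ is the quasi-isomorphism (\ref{eq:collapse}) followed by the map induced by
\begin{gather*}
E^{\ot_A(p+1)}\to\cH^{\ot p}\ot E,\\
e_0\ot\cdots\ot e_p\mapsto(e_1^{(1)},\dots,e_p^{(1)},e_0e_1^{(0)}\cdots e_p^{(0)}).
\end{gather*}
This is a composite of $p$ Galois maps, hence an isomorphism of $A$-bimodules. So $E\natural A$ is cartesian. Now apply Lemma~\ref{lem:cart} and Theorem~\ref{th:ss}.
\end{proof}

The row $q=0$ is the relative cyclic homology computed in~\cite{JS}.

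\section{Periodic Cyclic Homology of Galois Extensions.}

From now on $k$ has characteristic zero. In this section $\cH$ is a Hopf algebra with $c(\cH)\le c<\infty$.

Let $P$ be a left $\cH$-comodule algebra. Let $P_0\subset P_1\subset\cdots$ be an exhaustive filtration by subcomodules, with $1\in P_0$ and $P_iP_j\subset P_{i+j}$. We say that $\bar P=\gr P$ has \emph{equivariant dimension at most $d$} if there is an exact sequence
\[
0\to N_d\to\cdots\to N_0\to\bar P\to0
\]
of $\bar P$-bimodules in the category of left $\cH$-comodules, in which each $N_i$ is a direct summand of $\bar P\ot V_i\ot\bar P$ for some comodule $V_i$.

If $E$ is a right comodule algebra, then $E\cotn P$ is a subalgebra of $E\ot P$. For $E=A\rtimes\cH$ it is the smash product $A\#P=A\ot P$, with multiplication $(a\ot x)(a'\ot x')=a(x^{(-1)}\cdot a')\ot x^{(0)}x'$.

\begin{theorem}\label{th:main}
Let $A\subset E$ be an admissible $\cH$-Galois extension, and let $\bar P$ have equivariant dimension at most $d$. If $2N\ge c+d$, then $\bu^N=0$ on $HC_\bullet(E\cotn P,E\cotn P_0)$. In particular the inclusion induces an isomorphism
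\[
HP_\bullet(E\cotn P_0)\cong HP_\bullet(E\cotn P),
\]
and likewise in periodic cyclic cohomology.
\end{theorem}

The proof needs four lemmas. We say that a complex of cyclic comodules $X$ has \emph{injective terms} if each $X_{p,q}$ is an injective $\cH^{\ot(p+1)}$-comodule. In the first lemma the complexes may be unbounded.

\begin{lem}\label{lem:inj}
Let $F$ be a cartesian complex with injective terms.

(a) Each $\kappa:F_p\to F_0\cotn_\cH\cH^{\ot(p+1)}$ is a homotopy equivalence of complexes of comodules.

(b) If $H_q(F_0)=0$ for $q<r$, then every $F_p$ is homotopy equivalent to a complex of comodules concentrated in degrees $\ge r-c$.
\end{lem}
\begin{proof}
Consider a coalgebra whose comodules have injective dimension at most $c'$, and a complex $I$ of injective comodules that is exact in degrees $<r$. Then $I_r\to I_{r-1}\to\cdots$ is an injective resolution of the cycles of degree $r$. So the cycles of degree $j$ are injective for all $j\le r-c'$. Hence $I$ is the direct sum of a contractible complex and a complex concentrated in degrees $\ge r-c'$. If $I$ is acyclic, all its cycles are injective and it is contractible.

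The functor $-\cotn_\cH\cH^{\ot(p+1)}$ takes cofree comodules to cofree comodules. So the cone of $\kappa$ is an acyclic complex of injectives, and (a) follows with $c'=(p+1)c$. For (b), apply the first paragraph to $F_0$ with $c'=c$, and use (a).
\end{proof}

The bound in (b) does not depend on $p$. This is what makes the next construction possible.

\begin{lem}\label{lem:trunc}
Let $X$ be a cartesian complex concentrated in degrees $q\ge0$, and let $n\ge0$. There are a cartesian complex $X'$ with injective terms, concentrated in degrees $-c\le q\le n$, and a morphism $X\to X'$ that is bijective on $H_q$ for $q\le n$.
\end{lem}
\begin{proof}
Let $\tilde X$ be the quotient of $X$ by the terms of degree $>n$ and the boundaries of degree $n$. It is cartesian and has the same homology as $X$ in degrees $\le n$.

The coaction embeds any cyclic comodule $Y$ in the cyclic comodule $Y\ot\sC_\bullet(\cH)$, which is cofree in each degree. Iterating on cokernels gives a resolution $Y\to J^0Y\to J^1Y\to\cdots$ by exact functors. Let $I$ be the total complex of $J^\bullet\tilde X$, with $J^i\tilde X_{\bullet,q}$ placed in degree $q-i$. It has injective terms and vanishes in degrees $>n$. The map $\tilde X\to I$ is a quasi-isomorphism, so $I$ is cartesian and exact in negative degrees.

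By Lemma~\ref{lem:inj}(b), each $I_p$ has a colinear homotopy $h$ with $\delta h+h\delta=id$ in degrees $<-c$. So $\delta:I_{p,-c}\to\delta(I_{p,-c})$ splits. Its kernel is therefore a summand of $I_{p,-c}$, and is injective. Let $X'\subset I$ consist of these kernels in degree $-c$ and of all terms of higher degree. The inclusion $X'\to I$ is a quasi-isomorphism, and $\tilde X\to I$ factors through it.
\end{proof}

\begin{lem}\label{lem:weight}
Let $Y$ be a bounded below complex of cyclic modules and let $w\ne0$ be an integer. Suppose that each $Y_p$ is a direct sum of subcomplexes indexed by the integer tuples $(w_0,\dots,w_p)$ with sum $w$. Suppose also that $\partial_i$ adds the $i$-th weight to the cyclically next one, that $\sigma_i$ inserts $0$ after the $i$-th weight, and that $\tau$ rotates the weights. Then $B:HC_j(Y)\to HH_{j+1}(Y)$ is injective. Equivalently, $\bu=0$ on $HC_\bullet(Y)$.
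\end{lem}
\begin{proof}
Let $D_i$ be multiplication by $w_i$. Put $\iota=\partial_0D_1$ for $p\ge1$, and $\iota=0$ for $p=0$. For $p\ge2$ we have
\[
\iota\partial_0=\partial_0^2D_2,\qquad\iota\partial_1=\partial_0^2(D_1+D_2),\qquad\iota\partial_i=\partial_{i-1}\iota\quad(i\ge2).
\]
So $\iota$ anticommutes with $b+(-1)^p\delta$. The operator $s=\tau\sigma_p$ inserts the weight $0$ in the first place and satisfies $\partial_0s=id$. Hence $\iota s=D_0$ and $\iota\tau s=0$, which gives $\iota B=D_0\sum_i\lambda^i$. Modulo the image of $1-\lambda$ this equals $\sum_iD_i=w$.

In characteristic zero $HC_\bullet(Y)$ is the homology of $Y/(1-\lambda)Y$. We have thus shown that the composite
\[
HC_j(Y)\xrightarrow{B}HH_{j+1}(Y)\xrightarrow{\iota}HH_j(Y)\to HC_j(Y)
\]
is multiplication by $w$. The last assertion follows from Connes' exact sequence.
\end{proof}

For left $\cH$-comodules $V_0,\dots,V_p$ and a complex of cyclic comodules $X$, put
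\[
X\langle V_0,\dots,V_p\rangle=X_p\cotn_{\cH^{\ot(p+1)}}(V_0\ot\cdots\ot V_p).
\]
The face $\partial_i$ of $X$ induces a natural map $\mu_i$ that replaces the entries $V_i,V_{i+1}$ by $V_i\ot V_{i+1}$. For $i=p$ it replaces $V_p,V_0$ by $V_p\ot V_0$. These maps satisfy the simplicial identities. For a left comodule algebra $P$, the complexes $X\langle P,\dots,P\rangle$ form a complex of cyclic modules $X\cotn\sC_\bullet(P)$.

\begin{lem}\label{lem:bound}
Let $X'$ be a bounded cartesian complex with injective terms that vanishes in degrees $>n$. If $\bar P$ has equivariant dimension at most $d$, then $HH_j(X'\cotn\sC_\bullet(\bar P))=0$ for $j>n+d$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:inj}(a), the map
\[
\mu_0^p:X'\langle V_0,\dots,V_p\rangle\to X'\langle V_0\ot\cdots\ot V_p\rangle
\]
is always a quasi-isomorphism. Hence so is $\mu_0$. Since $\partial_i=\tau^i\partial_0\tau^{-i}$, so is every $\mu_i$.

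For a bimodule $N$ in left comodules, let $Z(N)$ be the total complex of the simplicial complex $p\mapsto X'\langle N,\bar P,\dots,\bar P\rangle$, with $p$ copies of $\bar P$ and the Hochschild faces. The functor $Z$ is exact, and $Z(\bar P)$ computes the groups in question. In view of the resolution $N_\bullet$, it suffices to show that $Z(\bar P\ot V\ot\bar P)$ has no homology in degrees $>n$.

Consider $p\mapsto X'\langle V,\bar P,\dots,\bar P\rangle$, now with $p+2$ copies of $\bar P$. Its $p+1$ faces merge and multiply two adjacent copies of $\bar P$. Let $Z'$ be the total complex.

$\bullet$ Merging the last copy of $\bar P$, the entry $V$ and the first copy of $\bar P$ commutes with the faces. It gives a quasi-isomorphism $Z'\to Z(\bar P\ot V\ot\bar P)$.

$\bullet$ Merging all copies of $\bar P$ also commutes with the faces. It gives a quasi-isomorphism from $Z'$ to the total complex of $p\mapsto X'\langle V,\bar P^{\ot(p+2)}\rangle$.

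The bar resolution $\bar P^{\ot(\bullet+2)}\to\bar P$ is a homotopy equivalence of complexes of comodules, the contraction being the insertion of $1$. So $Z'$ is quasi-isomorphic to $X'\langle V,\bar P\rangle$, which vanishes in degrees $>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a complex $F$ of cyclic comodules with injective terms put
\[
Y(F)=F\cotn\bigl(\sC_\bullet(P)/\sC_\bullet(P_0)\bigr)=\bigl(F\cotn\sC_\bullet(P)\bigr)\big/\bigl(F\cotn\sC_\bullet(P_0)\bigr).
\]
The complex $X=E\natural A$ is cartesian by Theorem~\ref{th:galois}. It has injective terms because $E$ is an injective comodule. We have $X\cotn\sC_\bullet(P)=(E\cotn P)\natural A$, and the same for $P_0$. So Theorem~\ref{th:qis} gives
\[
HC_\bullet(Y(X))\cong HC_\bullet(E\cotn P,E\cotn P_0),
\]
compatibly with $\bu$. Fix $m\ge0$, put $n=m+c$, and choose $X\to X'$ as in Lemma~\ref{lem:trunc}.

$\bullet$ \emph{The map $HC_m(Y(X))\to HC_m(Y(X'))$ is injective.} The mapping fibre $F$ of $X\to X'$ is cartesian and bounded below, has injective terms, and is exact in degrees $\le n$. By Lemma~\ref{lem:inj}(b), each $F_p$ is homotopy equivalent to a complex concentrated in degrees $\ge n+1-c=m+1$. Hence $H_q(Y(F))=0$ for $q\le m$, and so $HC_m(Y(F))=0$. The claim follows from the long exact sequence.

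$\bullet$ \emph{$HC_j(Y(X'))=0$ for $j\ge n+d$.} Filter $\sC_\bullet(P)$ by total weight. The first step is $\sC_\bullet(P_0)$, and the graded pieces are the parts $\sC_\bullet(\bar P)_w$ of total weight $w$. As $X'$ has injective terms, $Y(X')$ acquires an exhaustive filtration with quotients $Y_w=X'\cotn\sC_\bullet(\bar P)_w$, $w\ge1$. Each $Y_w$ satisfies the hypothesis of Lemma~\ref{lem:weight}, and is a direct summand of $X'\cotn\sC_\bullet(\bar P)$. So $HC_j(Y_w)$ embeds in $HH_{j+1}(Y_w)$, which vanishes for $j\ge n+d$ by Lemma~\ref{lem:bound}. Cyclic homology commutes with increasing unions, and the claim follows.

Now let $2N\ge c+d$, so that $m+2N\ge n+d$. Then every $x\in HC_{m+2N}(Y(X))$ maps to zero in $HC_{m+2N}(Y(X'))$. Therefore $\bu^Nx$ maps to zero in $HC_m(Y(X'))$, and $\bu^Nx=0$ by the first claim.
\end{proof}

A Hopf filtration of $\cH$ is an exhaustive algebra and coalgebra filtration $\cH_0\subset\cH_1\subset\cdots$ that is stable under $S$. Then $\cH_0$ is a Hopf subalgebra and $\gr\cH$ is a graded Hopf algebra.

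\begin{corollary}\label{cor:hopf}
Let $\cH$ have a Hopf filtration, with $c(\cH)\le c$ and $d(\gr\cH)\le d$. Let $A\subset E$ be an admissible Galois extension and put $E_0=E\cotn\cH_0$. Then $\bu^N=0$ on $HC_\bullet(E,E_0)$ for $2N\ge c+d$, and $HP_\bullet(E_0)\cong HP_\bullet(E)$. In particular (\ref{eq:CT}) holds.
\end{corollary}
\begin{proof}
Take $P=\cH$, so that $E\cotn P=E$. The coaction on $\bar P=\gr\cH$ is its coproduct followed by the projection of the first factor to $\cH_0$. Let $Q_\bullet$ be a projective resolution of length $d$ of the trivial right $\bar P$-module. Put $N_i=\bar P\ot Q_i$, with the coaction on the first factor and with
\[
a(x\ot y)a'=axa'^{(0)}\ot ya'^{(1)} .
\]
These are bimodules in left comodules, and they resolve $\bar P$. For a free module $V\ot\bar P$, the map $a\ot v\ot a'\mapsto aa'^{(0)}\ot v\ot a'^{(1)}$ is a colinear bimodule isomorphism $\bar P\ot V\ot\bar P\to\bar P\ot(V\ot\bar P)$, where $V$ has the trivial coaction. So $\bar P$ has equivariant dimension at most $d$.
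\end{proof}

\section{Crossed Products by $U(\g)$ and $U_q(\g)$.}

Let $\cH$ have a Hopf filtration with $\cH_0=k\Gamma$ a group algebra. By Radford's theorem $\gr\cH=D\#k\Gamma$, where $D$ is a connected graded braided Hopf algebra. Suppose that the graded pieces of $D$ are finite dimensional, and let $D^*$ be its graded dual algebra.

\begin{prop}\label{prop:dim}
We have $c(\cH)\le\gldim D^*$ and $d(\gr\cH)\le\gldim D+\operatorname{cd}_k\Gamma$.
\end{prop}
\begin{proof}
The second inequality follows from the Hochschild--Serre spectral sequence of $D\#k\Gamma$. For the first, note that $\cH_0$ contains the coradical, so the simple comodules are the $k_\gamma$ with $\gamma\in\Gamma$. It suffices to show that $\operatorname{Ext}^i(k_\gamma,k)=0$ for $i>\gldim D^*$. These groups are computed by a cobar complex of $\cH$. That complex has an exhaustive, bounded below filtration whose associated graded is the corresponding cobar complex of $\gr\cH$. Left comodules over $\gr\cH$ are $\Gamma$-graded $D$-comodules. So the cohomology of the graded complex is a summand of $\operatorname{Cotor}^i_D(k,k)$, which is the graded dual of $\operatorname{Tor}_i^{D^*}(k,k)$.
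\end{proof}

\begin{corollary}\label{cor:conn}
Let $\cH=U(\g)$ with $\dim\g=n$, or let $k$ be algebraically closed and $\cH$ any connected Hopf algebra of Gelfand--Kirillov dimension $n$. For every admissible Galois extension $A\subset E$ we have $\bu^n=0$ on $HC_\bullet(E,A)$, and $HP_\bullet(A)\cong HP_\bullet(E)$.
\end{corollary}
\begin{proof}
For the coradical filtration, $D=\gr\cH$ is a polynomial algebra in $n$ variables, by the Poincar\'e--Birkhoff--Witt theorem or by~\cite{Zh}. By the Milnor--Moore theorem, $D^*$ is the enveloping algebra of a Lie algebra of dimension $n$. So we can take $c=d=n$.
\end{proof}

The exponent is optimal for every $n\ge1$. Let the abelian Lie algebra $k^n$ act on $A=k[y_1,\dots,y_n]$ by partial derivatives. The crossed product $E$ is the Weyl algebra, and $HH_j(E)=0$ for $j<2n$~\cite{Sr}. So $HC_{2n-1}(E,A)\to HC_{2n-2}(A)$ is onto. The operator $\bu^{n-1}$ is nonzero on the summand $HC_{2n-2}(k)$ of the target, hence also on the source.

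We turn to quantum groups, with $k=\mathbb C$. Let $\g$ be semisimple of rank $r$, with $\nu$ positive roots. Let $\cH=U_q(\g)$ have generators $E_i,F_i,K_i^{\pm1}$, with $\Delta E_i=E_i\ot1+K_i\ot E_i$ and $\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i$. Let $\Gamma\cong\mathbb Z^r$ be the group generated by the $K_i$. We assume that $q$ is not a root of unity, or that it has odd order $\ell\ge3$, prime to $3$ if $\g$ has a factor $G_2$. In the second case $\cH$ is the De Concini--Kac form. We use the following facts~\cite{BG,DKP,Ja}.
\begin{enumerate}
\item The ordered monomials in the root vectors $F_\beta,E_\beta$ form a basis of $\cH$ over $k\Gamma$. The subalgebras $U^\pm$ are iterated Ore extensions of $k$ in their $\nu$ root vectors.
\item If $q$ is not a root of unity, the Drinfeld pairing between $U^+$ and $U^-$ is nondegenerate.
\item If $q$ has order $\ell$, the elements $E_\beta^\ell,F_\beta^\ell,K_i^{\pm\ell}$ generate a central Hopf subalgebra $Z_0$.
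\end{enumerate}

\begin{theorem}
For every $U_q(\g)$-module algebra $A$, the inclusion induces an isomorphism $HP_\bullet(A\rtimes\mathbb Z^r)\cong HP_\bullet(A\rtimes U_q(\g))$.
\end{theorem}
\begin{proof}
Filter $\cH$ by total degree in the $E_i$ and $F_i$. Then $\cH_0=k\Gamma$, and $D$ is a tensor product of $U^+$ and $U^-$ twisted by a bicharacter. It is an iterated Ore extension in $2\nu$ variables, so $d(\gr\cH)\le2\nu+r$. If $q$ is not a root of unity, the pairing shows that the algebra $D^*$ has the same form. Then $c(\cH)\le2\nu$, and Corollary~\ref{cor:hopf} applies.

Now let $q$ have order $\ell$. The commutative Hopf subalgebra $\cH'=Z_0\cdot k\Gamma$ inherits the filtration. Its $D$ is an ordinary graded Hopf algebra, polynomial in $2\nu$ variables, so its $D^*$ is the enveloping algebra of a Lie algebra of dimension $2\nu$. Put $E=A\rtimes\cH$ and $E'=A\rtimes\cH'$, and consider
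\[
HP_\bullet(A\rtimes\Gamma)\xrightarrow{\ j\ }HP_\bullet(E')\xrightarrow{\ i\ }HP_\bullet(E).
\]
By Corollary~\ref{cor:hopf}, $j$ is bijective. It remains to show that $i$ is.

A bimodule that is finitely generated and projective on the right induces a map on $HP_\bullet$. This construction is compatible with tensor products and additive on short exact sequences~\cite{Ke}. The right $E'$-module $E$ is free on the $\ell^{2\nu}$ ordered monomials $y$ in the root vectors with exponents $<\ell$. So it defines a transfer $t:HP_\bullet(E)\to HP_\bullet(E')$.

For a character $\chi$ of $\Gamma$, let $\alpha_\chi$ be the automorphism $a\gamma\mapsto\chi(\gamma)a\gamma$ of $A\rtimes\Gamma$. It acts as the identity on periodic cyclic homology and cohomology. Indeed $\sC_\bullet(A\rtimes\Gamma)$ is $\Gamma$-graded, and $\bu=0$ on the components of nonzero degree, by Lemma~\ref{lem:weight} applied to a suitable homomorphism $\Gamma\to\mathbb Z$.

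$\bullet$ \emph{$tij=\ell^{2\nu}j$.} The map $tij$ is induced by $E$ as an $(A\rtimes\Gamma,E')$-bimodule. Filter it by the sub-bimodules $\cH_nE'$. For a monomial $y$ of degree $n$ there are $K_y\in\Gamma$ and a character $\chi_y$ with
\[
\Delta y\in K_y\ot y+\cH\ot\cH_{n-1},\qquad\gamma y=\chi_y(\gamma)y\gamma\quad(\gamma\in\Gamma).
\]
Hence $a\gamma\,y\equiv y\,\chi_y(\gamma)K_y^{-1}a\gamma K_y$ modulo $\cH_{n-1}E'$. So the graded bimodule is a sum of $\ell^{2\nu}$ copies of $E'$, each twisted on the left by some $\alpha_\chi$ and an inner automorphism of $A\rtimes\Gamma$. Each copy induces $j$.

$\bullet$ \emph{$it=\ell^{2\nu}$.} The map $it$ is induced by $E\ot_{E'}E=\cH\ot_{\cH'}E$. Let $V=\cH\ot_{\cH'}k$, a left $\cH$-module of dimension $\ell^{2\nu}$. The map $h\ot e\mapsto h^{(0)}e\ot\overline{h^{(1)}}$ identifies our bimodule with $E\ot V$; its inverse is $e\ot\bar h\mapsto h^{(1)}\ot S^{-1}(h^{(0)})e$. Here $E$ acts on the left through the coaction $E\to E\ot\cH$. So $it$ is the map $HP_\bullet(E)\to HP_\bullet(E\ot\cH)$ followed by the slant product with the class of the trace $\operatorname{tr}_V$ in $HP^0(\cH)$.

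Apply Theorem~\ref{th:main} to the trivial Hopf algebra, $E=k$ and $P=\cH$, with the resolution from the proof of Corollary~\ref{cor:hopf}. This gives $HP^0(\cH)\cong HP^0(k\Gamma)$. On $k\Gamma$ the trace $\operatorname{tr}_V$ is a sum of $\ell^{2\nu}$ characters $\chi=\epsilon\circ\alpha_\chi$, each of which has the class of $\epsilon$. Thus $[\operatorname{tr}_V]=\ell^{2\nu}[\epsilon]$, which proves the claim.

The first identity shows that $i$ is injective, and the second that it is surjective.
\end{proof}

We finish with the limits of (\ref{eq:CT}). The field $k$ is again any field of characteristic zero.

\begin{lem}\label{lem:zero}
Let a Lie algebra $\g$ act by derivations on a commutative algebra $A$. Suppose that for every $n$ there are $\xi_1,\dots,\xi_n\in\g$ and $x_1,\dots,x_n\in A$ with $\det(\xi_i\cdot x_j)$ invertible. Then the Hochschild, cyclic and periodic cyclic homology of $E=A\rtimes U(\g)$ vanish.
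\end{lem}
\begin{proof}
Fix $n$. The maps $z_j(e)=ex_j-x_je$ are commuting endomorphisms of the $A$-bimodule $E$. By hypothesis $A\ot\g=A\eta_1\oplus\cdots\oplus A\eta_n\oplus Q$, where $\eta_i\cdot x_j=\delta_{ij}$ and $Q$ kills all the $x_j$. For the order filtration we have $\gr E=\operatorname{Sym}_A(Q)[\eta_1,\dots,\eta_n]$, and $z_j$ induces $\partial/\partial\eta_j$. By the Poincar\'e lemma, the Koszul complex of $z_1,\dots,z_n$ on $\gr E$ has homology only in degree $n$. The same then holds on $E$.

It follows that the Koszul complex of the $z_j$ on the Hochschild complex of $A$ with coefficients in $E$ has no homology in degrees $<n$. But the $z_j$ act as zero on $HH_\bullet(A,E)$. So a lowest nonzero group $HH_q(A,E)$ would be the homology of this Koszul complex in degree $q$, forcing $q\ge n$. As $n$ is arbitrary, $HH_\bullet(A,E)=0$. By Theorem~\ref{th:galois}, $HC_\bullet(E)=0$, and the other groups vanish too.
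\end{proof}

Over an algebraically closed field of characteristic zero, every cocommutative Hopf algebra is of the form $U(\g)\rtimes k\Gamma$. The next theorem therefore settles the cocommutative case.

\begin{theorem}
Let a group $\Gamma$ act on a Lie algebra $\g$, and put $\cH=U(\g)\rtimes k\Gamma$. The map $HP_\bullet(A\rtimes\Gamma)\to HP_\bullet(A\rtimes\cH)$ is bijective for every $\cH$-module algebra $A$ if and only if $\dim\g<\infty$.
\end{theorem}
\begin{proof}
Let $\g$ have a basis $\xi_1,\dots,\xi_n$. Since $\Gamma$ may have infinite cohomological dimension, we apply Theorem~\ref{th:main} to a different Hopf algebra. Let $G$ be the algebraic group $\operatorname{Aut}(\g)$, and define $v_{ji}\in\mathcal O(G)$ by $g^{-1}\xi_j=\sum_iv_{ji}(g)\xi_i$. Let $\cL$ be the smash coproduct~\cite{Mo} of $U(\g)$ and $\mathcal O(G)$. It is the algebra $U(\g)\ot\mathcal O(G)$, with $\mathcal O(G)$ as a Hopf subalgebra and
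\[
\Delta\xi_j=\xi_j\ot1+\sum_iv_{ji}\ot\xi_i .
\]
Symmetrization $\operatorname{Sym}(\g)\to U(\g)$ is a $G$-equivariant isomorphism of coalgebras. So, as a coalgebra, $\cL$ is the coordinate ring of an affine algebraic group $\g^*\rtimes G$. In characteristic zero the rational cohomological dimension of such a group is at most its dimension. Hence $c(\cL)\le n+n^2$.

The subalgebra $P=U(\g)$ is a left $\cL$-comodule algebra, filtered by order, with $P_0=k$. The Koszul resolution $\bar P\ot\Lambda^\bullet\g\ot\bar P$ shows that $\bar P=\operatorname{Sym}(\g)$ has equivariant dimension at most $n$. Let $\cL$ act on $A'=A\rtimes\Gamma$ by
\[
\xi\cdot(a\gamma)=(\xi\cdot a)\gamma,\qquad f\cdot(a\gamma)=f(\gamma)\,a\gamma\quad(f\in\mathcal O(G)).
\]
In $A\rtimes\cH$ we have $\xi_j\,a\gamma=(\xi_j\cdot a)\gamma+\sum_iv_{ji}(\gamma)\,a\gamma\,\xi_i$. This shows that $A'$ is an $\cL$-module algebra and that $A'\#P=A\rtimes\cH$. Theorem~\ref{th:main}, for the extension $A'\subset A'\rtimes\cL$, gives the isomorphism.

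Now let $\dim\g=\infty$. Let $A=U(\g)^*$, with $(h\cdot f)(z)=f(zh)$ for $h\in U(\g)$ and $(\gamma\cdot f)(z)=f(\gamma^{-1}z\gamma)$ for $\gamma\in\Gamma$. This is a commutative $\cH$-module algebra, in which $f$ is invertible whenever $f(1)\ne0$. Given linearly independent $\xi_1,\dots,\xi_n\in\g$, choose $x_j\in A$ with $x_j(\xi_i)=\delta_{ij}$. Then $\det(\xi_i\cdot x_j)$ takes the value $1$ at $1$, so Lemma~\ref{lem:zero} gives $HP_\bullet(A\rtimes U(\g))=0$. Hence the class of $1$ vanishes in $HP_0(A\rtimes\cH)$. It is nonzero in $HP_0(A\rtimes\Gamma)$, because evaluation at $1$ extends to an algebra map $A\rtimes\Gamma\to k$.
\end{proof}

\begin{prop}
Neither finiteness hypothesis can be removed from Corollary~\ref{cor:hopf}. There is a connected graded Hopf algebra with $d(\cH)=1$ for which (\ref{eq:CT}) fails, and there is one with $c(\cH)=1$ for which it fails.
\end{prop}
\begin{proof}
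We filter by degree, so that $\gr\cH=\cH$ and $\cH_0=k$. Let $L=U(\mathfrak f)$, where $\mathfrak f$ is the free Lie algebra on two generators. It is a free algebra, so $d(L)=1$. Let it act on its graded dual $L^\vee$ by $(h\cdot f)(z)=f(zh)$.

Take linearly independent homogeneous $\xi_1,\dots,\xi_n\in\mathfrak f$, ordered by degree. Take homogeneous $x_j\in L^\vee$ of the same degrees with $x_j(\xi_i)=\delta_{ij}$. The matrix $(\xi_i\cdot x_j)$ is unitriangular. By Lemma~\ref{lem:zero}, $E=L^\vee\rtimes L$ has $HP_\bullet(E)=0$. On the other hand $HP_0(L^\vee)\ne0$, since $L^\vee$ is augmented. This is the first example.

In $E$ we have $hf=f^{(1)}(h^{(0)})\,f^{(0)}h^{(1)}$. Read backwards, this relation says that $E^{op}=L^{op}\rtimes(L^\vee)^{cop}$ for the action $f\cdot h=f(h^{(0)})h^{(1)}$. The graded dual of $(L^\vee)^{cop}$ is a free algebra, so $c((L^\vee)^{cop})=1$ by Proposition~\ref{prop:dim}. Again $HP_\bullet(E^{op})=0$, while $HP_0(L^{op})\ne0$.
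\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} R. Akbarpour and M. Khalkhali, Hopf algebra equivariant cyclic homology and cyclic homology of crossed product algebras, arXiv:math/0011248.
\bibitem{Bl} J. Block, Cyclic homology of filtered algebras, $K$-Theory 1 (1987).
\bibitem{BG} K. A. Brown and K. R. Goodearl, Lectures on Algebraic Quantum Groups, Birkh\"auser, 2002.
\bibitem{CGG} G. Carboni, J. A. Guccione and J. J. Guccione, Cyclic homology of crossed products, arXiv:0805.0582.
\bibitem{CGGV} G. Carboni, J. A. Guccione, J. J. Guccione and C. Valqui, Cyclic homology of braided Hopf crossed products, arXiv:1107.0951.
\bibitem{DKP} C. De Concini, V. G. Kac and C. Procesi, Quantum coadjoint action, J. Amer. Math. Soc. 5 (1992).
\bibitem{ENN} G. A. Elliott, T. Natsume and R. Nest, Cyclic cohomology for one-parameter smooth crossed products, Acta Math. 160 (1988).
\bibitem{FT} B. L. Feigin and B. L. Tsygan, Additive $K$-theory, in Lecture Notes in Math. 1289, Springer, 1987.
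\bibitem{Ga} A. Gastaldi, Periodic cyclic homology of smooth crossed product algebras, arXiv:2612.14944.
\bibitem{GJ} E. Getzler and J. D. S. Jones, The cyclic homology of crossed product algebras, J. Reine Angew. Math. 445 (1993).
\bibitem{Go} T. G. Goodwillie, Cyclic homology, derivations, and the free loopspace, Topology 24 (1985).
\bibitem{Ja} J. C. Jantzen, Lectures on Quantum Groups, Amer. Math. Soc., 1996.
\bibitem{JS} P. Jara and D. \c{S}tefan, Cyclic homology of Hopf Galois extensions and Hopf algebras, arXiv:math/0307099.
\bibitem{Kal} D. Kaledin, Trace theories and localization, arXiv:1308.3743.
\bibitem{Kas} C. Kassel, L'homologie cyclique des alg\`ebres enveloppantes, Invent. Math. 91 (1988).
\bibitem{Ke} B. Keller, Invariance and localization for cyclic homology of DG algebras, J. Pure Appl. Algebra 123 (1998).
\bibitem{KR} M. Khalkhali and B. Rangipour, On the cyclic homology of Hopf crossed products, arXiv:math/0303068.
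\bibitem{Lo} J.-L. Loday, Cyclic Homology, Springer, 1992.
\bibitem{Ma} T. Masuda, Duality for a differential crossed product and its periodic cyclic homology, C. R. Acad. Sci. Paris 301 (1985).
\bibitem{Mo} R. K. Molnar, Semi-direct products of Hopf algebras, J. Algebra 47 (1977).
\bibitem{Ni} V. Nistor, Cyclic cohomology of crossed products by algebraic groups, Invent. Math. 112 (1993).
\bibitem{Sch} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, Israel J. Math. 72 (1990).
\bibitem{Sr} R. Sridharan, Filtered algebras and representations of Lie algebras, Trans. Amer. Math. Soc. 100 (1961).
\bibitem{St} D. \c{S}tefan, Hochschild cohomology on Hopf Galois extensions, J. Pure Appl. Algebra 103 (1995).
\bibitem{ZH} J. Zhang and N. Hu, Cyclic homology of strong smash product algebras, arXiv:1008.2504.
\bibitem{Zh} G. Zhuang, Properties of pointed and connected Hopf algebras of finite Gelfand--Kirillov dimension, J. London Math. Soc. 87 (2013).
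\end{thebibliography}

\end{document}
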